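\documentclass{article}
\title{Constant forms, twisted symplectic forms and Calabi-Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sph}{\mathbb{S}_1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Conti's theorem on a two-parameter family of contact $\SU(3)$-structures on the sphere bundle in $T\CP^2$: the four-form that has to be closed is the square of a closed two-form. The associated Calabi-Yau metrics are then written down without an extension theorem. We also prove Conti's $d$-closedness theorem for constant forms in a few lines.
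\end{abstract}
\vskip5pt\centerline{\small\textbf{MSC classification}: 53C25; 53C26, 53C30}

\centerline{\small\textbf{Keywords}: Associated bundle, contact structure, Calabi-Yau, symplectic cone.}

\section*{Introduction}
Many explicit metrics with special holonomy live on vector bundles, and are found by combining forms built from a connection and the fibre coordinates \cite{BryantSalamon,Salamon}. Conti \cite{Conti} made this procedure systematic. He introduced the algebra of \emph{constant} forms on an associated bundle, showed that $d$ preserves it when torsion and curvature are constant \cite[Theorem 9]{Conti}, and gave an algorithm listing its generators, the ``dictionary''.

That work culminates in a two-parameter family of $\SU(3)$-structures $(\alpha,F,\Omega)$ on the unit sphere bundle $\Sph\subset T\CP^2$, lying in distinct conformal classes and satisfying
\begin{equation}
\label{eqn:Hypo}
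d\alpha=-2F,\qquad d(\alpha\wedge\Omega)=0.
\end{equation}
This result \cite[Theorem 20]{Conti} is our main concern. In the original proof, which is the only one known to us, $\Omega$ is a sum of sixteen terms, and \eqref{eqn:Hypo} is to be checked against a 35-row table of derivatives of elements of a computer-generated dictionary. An adapted coframe is found for generic parameters, and the other values are reached by a limit. Local Calabi-Yau metrics \cite[Corollary 21]{Conti} then come from the extension theorem of Conti and Fino \cite{ContiFino}, which rests on Cartan-K\"ahler theory and a Moser isotopy.

Here the two parameters are merged into one complex number $z$. Let $\theta$ be the complex tautological one-form on $\Sph$, and let $\kappa$ be twice the K\"ahler form of the base. The form
\[\varpi=d\theta+z\kappa\]
is visibly closed, and it is a sum of two decomposable forms. It follows at once that $\alpha\wedge\Omega$ is a constant multiple of $\varpi^2$. No three-form is ever differentiated, and there are no cases to distinguish. The only input is three entries of the Maurer-Cartan equation of $\SU(3)$. Moreover, $\varpi$ extends explicitly to the symplectic cone, which gives the Calabi-Yau metrics on the whole complement of the zero section.

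Several ingredients are not new. Adding a closed form from the base to a holomorphic symplectic form is the classical twisting of a cotangent bundle; compare the degenerate twistor deformations of \cite{Verbitsky,BDV}. Our coframe is Conti's, in complex notation and with a singular phase removed, and for $z=0$ he already relates $\alpha\wedge\Omega$ to a hyperk\"ahler structure. The forms on the cone are those of Calabi's metric \cite{Calabi}, in the description of \cite{DancerSwann,CGLP}. What we add is the observation that $\varpi$ accounts for the entire family.

\medskip
The first section, which is independent of the others, proves the $d$-closedness theorem. It also explains why the remaining principal statement of \cite{Conti}, its Theorem 12, is not reproved: the criterion it contains is false as stated.

In the second section we recall Conti's forms and express them through $\varpi$.

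The last section contains the proof of the main theorem, in which one normalizing constant has to be corrected, and the construction of the Calabi-Yau metrics. No result of \cite{Conti} or \cite{ContiFino} is used.

\section{$d$-closedness}
\label{sec:Closure}
Let $P\to M$ be a $G$-structure, with solder form $\beta$ taking values in a $G$-module $T$, and with a connection form $\gamma$. Its torsion and curvature are defined by
\begin{equation}
\label{eqn:Cartan}
d\beta=\Theta-\gamma\wedge\beta,\qquad d\gamma=R-\tfrac12[\gamma,\gamma].
\end{equation}
They are called \emph{constant} if their components are combinations of the $\beta_i\wedge\beta_j$ with constant coefficients.

Let $V$ be another $G$-module and $X=P\times_GV$. On $P\times V$, let $a$ be the projection to $V$ and put $b=da+\gamma a$. The components of $\beta,b,\gamma$ form a coframe, and those of $\beta,b$ span the annihilator of the $G$-orbits. So a form on $X$ pulls back to $\sum f_{IJ}\,\beta_I\wedge b_J$, where $f$ is equivariant. The form is called \emph{constant} if the $f_{IJ}$ are functions of $a$ alone. The constant forms make up the space $\Omega(V,\Lambda^*T)^G$ of \cite{Conti}.

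\begin{theorem}[{\cite[Theorem 9]{Conti}}]
For a connection with constant torsion and curvature, the constant forms are a differential graded subalgebra of $\Omega(X)$.
\end{theorem}
\begin{proof}
Let $\mathcal{A}\subset\Omega(P\times V)$ be the algebra generated by $\Omega(V)$ and the components of $\beta$ and $\gamma$. By \eqref{eqn:Cartan} and the hypothesis, $d$ maps these generators into $\mathcal{A}$, so $d\mathcal{A}\subset\mathcal{A}$. Since $b=da+\gamma a$, the algebra $\mathcal{A}$ consists exactly of the forms whose coefficients in the coframe $\beta,b,\gamma$ are functions of $a$. The constant forms are therefore the preimage of $\mathcal{A}$ under pullback, and pullback commutes with $d$ and $\wedge$.
\end{proof}

This replaces the gauge group formalism and Lemmas 5--8 of \cite{Conti}. The underlying fact, that \eqref{eqn:Cartan} is a Maurer-Cartan system when $\Theta$ and $R$ are constant, goes back to Cartan and Nomizu \cite{Nomizu}.

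\begin{remark}
Let $\Lambda=\Lambda^*(T\oplus V)$, with $G$ compact and connected. Theorem 12 of \cite{Conti} makes two assertions. The first, that $\mathcal{F}=C^\infty(V,\Lambda)^G$ is finitely generated over $C^\infty(V)^G$, is a theorem of Malgrange (see \cite{Poenaru}); we neither use nor reprove it. The second is that a finitely generated submodule $W$ equals $\mathcal{F}$ exactly when its space of values $W_v$ equals $\Lambda^{\Stab v}$ for all $v$.

This condition is not sufficient. Take $G=\mathrm{U}(1)$ and $V=T=\R^2$. Let $W$ be the $C^\infty(V)^G$-algebra generated by $\Lambda^G$ and the one-forms
\[\abs{a}^2\,a\cdot b,\quad \abs{a}^2\det(a,b),\quad \abs{a}^2\,a\cdot\beta,\quad \abs{a}^2\det(a,\beta).\]
It is a finitely generated module, with $W_0=\Lambda^G$ and $W_v=\Lambda$ for $v\neq0$. But $\Lambda^G$ contains no non-zero one-form, so every one-form in $W$ is $O(\abs{a}^3)$ at the origin. Hence $a\cdot b\notin W$.
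\end{remark}

\section{Invariant forms on the sphere bundle}
\label{sec:Sphere}
For a complex one-form $x$, we abbreviate
\[[x]=\tfrac i2\,x\wedge\bar x=\re x\wedge\im x,\quad\text{so that}\quad [x+y]=[x]+[y]-\im(x\wedge\bar y).\]
Write the Maurer-Cartan form of $\SU(3)$ as
\[A=h^{-1}dh=\begin{pmatrix} i\xi_0&-\bar\theta&-\bar q\\ \theta& i\xi_1&-p\\ q&\bar p& i\xi_2\end{pmatrix},\]
and set $\eta=\frac12(\xi_1-\xi_0)$, $\kappa=d\xi_0$. The entries of $dA=-A\wedge A$ in the positions of $\theta$, $\xi_0$, $\xi_1$ give
\begin{equation}
\label{eqn:Structure}
d\theta=p\wedge q-2i\eta\wedge\theta,\quad \kappa=2[\theta]+2[q],\quad d\eta=-[p]-[q]-2[\theta].
\end{equation}

A matrix with columns $h_0,h_1,h_2$ determines the point $\C h_0$ of $\CP^2$ and the unitary frame $h_0\mapsto h_1$, $h_0\mapsto h_2$ of the tangent space $\Hom(\C h_0,h_0^\perp)$. Taking the first vector of the frame defines a fibration $\SU(3)\to\Sph$ with fibre $\{\diag(t,t,t^{-2})\}$. We identify forms on $\Sph$ with their pullbacks. At each point, $\eta$ and the real and imaginary parts of $\theta,p,q$ give a coframe of $\Sph$.

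In this frame the solder form is $\beta=(\theta,q)$, and the connection form is the lower right block of $A$ minus $i\xi_0$. The tautological vector is $a=(1,0)$, and its covariant derivative is $b=(2i\eta,\bar p)$. To match \cite{Conti}, write vectors of $\C^2$ as $(x_1+ix_4,\,x_2-ix_3)$. Then
\[\theta=\beta_1+i\beta_4,\quad q=\beta_2-i\beta_3,\quad p=b_2+ib_3,\quad b_1=0,\quad b_4=2\eta.\]
(In the basis of $\mathfrak{su}(3)^*$ used there, $\beta_j=e^{j+1}$, $p=e^1-ie^6$ and $2\eta=e^7+\sqrt3e^8$.) Conti uses two further vector-valued forms and two contractions:
\begin{gather*}
\epsilon=(a\beta)\wedge\beta,\qquad \tilde\beta=(\beta_{234},-\beta_{134},\beta_{124},-\beta_{123}),\\
xy=\sum x_j\wedge y_j,\qquad \sigma(x,y)=x_1\wedge y_4-x_4\wedge y_1-x_2\wedge y_3+x_3\wedge y_2.
\end{gather*}
Substituting $a=(1,0,0,0)$ gives
\begin{equation}
\label{eqn:Words}
\begin{gathered}
\sigma(a,b)=2\eta,\quad a\beta=\beta_1,\quad \sigma(a,\beta)=\beta_4,\quad \sigma(a,\epsilon)=[\theta],\\
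bb=0,\quad \sigma(b,b)=-2[p],\quad \sigma(\beta,\beta)=\kappa,\\
b\beta+i\sigma(b,\beta)=d\theta,\quad b\epsilon+i\sigma(b,\epsilon)=-\beta_1\wedge d\theta,\\
\sigma(a,\tilde\beta)=\tfrac12\beta_1\wedge\kappa,\quad a\tilde\beta=-\tfrac12\beta_4\wedge\kappa.
\end{gathered}
\end{equation}
In particular $\eta$, $\theta$ and $\kappa$ are globally defined on $\Sph$.

Given real constants $B,C$, put
\[z=B+iC,\qquad s=\abs{z}^2,\qquad \lambda=\sqrt{1+s}.\]
The forms of \cite[Theorem 20]{Conti} are the following, with wedge signs between contractions omitted:
\begin{align*}
\alpha={}&\tfrac12\sigma(a,b)+B\,a\beta+C\sigma(a,\beta),\\
F={}&\tfrac12\sigma(a,\epsilon)-\tfrac14\sigma(b,b)+\tfrac14\sigma(\beta,\beta)-\tfrac12B\,b\beta-\tfrac12C\sigma(b,\beta),\\
\Omega^+={}&-2B\,b\epsilon-2C\lambda^2\sigma(b,\epsilon)+2C\sigma(a,\beta)\,b\beta\\
&-2B\lambda^2\sigma(a,\beta)\,\sigma(b,\beta)-s\,\sigma(a,b)\,b\beta\\
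&-sB\sigma(a,b)\,\sigma(\beta,\beta)+4s(1+C^2)\sigma(a,\tilde\beta)+4sBC\,a\tilde\beta,\\
\Omega^-={}&-2B\sigma(b,\epsilon)+2C\lambda^2\,b\epsilon+2C\sigma(a,\beta)\,\sigma(b,\beta)\\
&+2B\lambda^2\sigma(a,\beta)\,b\beta-s\,\sigma(a,b)\,\sigma(b,\beta)\\
&-sC\sigma(a,b)\,\sigma(\beta,\beta)-4sBC\sigma(a,\tilde\beta)-4s(1+B^2)\,a\tilde\beta.
\end{align*}
We shall work instead with
\[\varpi=d\theta+z\kappa,\qquad \Omega_z=\tfrac12\,\varpi\wedge(\lambda^2\theta-z\alpha).\]
The next lemma only serves to match the two notations.
\begin{lemma}
\label{lemma:Translation}
One has $\alpha=\eta+\re(\bar z\theta)$, $F=-\frac12d\alpha$ and $\Omega^++i\Omega^-=4\bar z\,\Omega_z$.
\end{lemma}
\begin{proof}
The first two formulae are read off \eqref{eqn:Structure} and \eqref{eqn:Words}. For the third, let
\[\zeta=\bar z(\lambda^2\theta-z\alpha)=(B-i\lambda^2C)\beta_1+(C+i\lambda^2B)\beta_4-s\eta,\]
so that
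\[z\zeta=s\bigl(-z\eta+(1+C^2-iBC)\beta_1+(i+iB^2-BC)\beta_4\bigr).\]
Add $\Omega^+$ and $i\Omega^-$ term by term, using \eqref{eqn:Words}. The first five terms give $2\zeta\wedge d\theta$, and the last three give $2z\zeta\wedge\kappa$. The total is $2\zeta\wedge\varpi$.
\end{proof}

\section{Calabi-Yau structures on $T\CP^2$}
\subsection{The two-parameter family}
A triple $(\alpha,F,\Omega)$ on a $7$-manifold is an \emph{$\SU(3)$-structure} if at each point
\[F=[\phi_1]+[\phi_2]+[\phi_3],\qquad \Omega=\phi_1\wedge\phi_2\wedge\phi_3,\]
where $\alpha$ and the real and imaginary parts of the $\phi_j$ form a coframe. Its metric is $\alpha^2+\sum\abs{\phi_j}^2$. Multiplying $\Omega$ by a constant of modulus one affects neither this condition, nor the metric, nor \eqref{eqn:Hypo}.

\begin{theorem}[{\cite[Theorem 20]{Conti}}]
\label{thm:Main}
For every $z=B+iC$, the triple $(\alpha,F,\Omega_z)$ is an $\SU(3)$-structure on $\Sph$ satisfying \eqref{eqn:Hypo}. If $z\neq0$, the same holds with $\Omega_z$ replaced by
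\[\Omega(B,C)=\frac{\Omega^++i\Omega^-}{4\sqrt{B^2+C^2}}=\frac{\bar z}{\abs z}\,\Omega_z.\]
The metrics $g_z$ of these structures lie in pairwise distinct conformal classes.
\end{theorem}
\begin{proof}
Since $\alpha\wedge\theta=\eta\wedge\theta+\frac z2\bar\theta\wedge\theta$, Equation \eqref{eqn:Structure} gives
\begin{equation}
\label{eqn:Key}
\varpi=(p-iz\bar q)\wedge q-2i\,\alpha\wedge\theta.
\end{equation}
Both summands have square zero, so $\varpi^2=-4i\,\alpha\wedge\theta\wedge\varpi$, and
\[\alpha\wedge\Omega_z=\tfrac12\lambda^2\,\alpha\wedge\theta\wedge\varpi=\tfrac i8\lambda^2\,\varpi^2.\]
As $\varpi$ is closed and $F=-\frac12d\alpha$, this proves \eqref{eqn:Hypo}.

Now let
\[\phi_1=\frac{p-iz\bar q}{\sqrt2},\qquad \phi_2=\frac{\lambda q}{\sqrt2},\qquad \phi_3=\lambda\theta-\frac z\lambda\,\alpha.\]
Together with $\alpha$ these determine $q,p,\theta,\eta$, so they give a coframe. By \eqref{eqn:Key}, $\Omega_z=\phi_1\wedge\phi_2\wedge\phi_3$. Using $[\bar q]=-[q]$ and $[\bar z\theta]=s[\theta]$, we find
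\begin{align*}
[\phi_1]+[\phi_2]&=\tfrac12\bigl([p]+[q]-\re(\bar z\,p\wedge q)\bigr),\\
[\phi_3]&=\lambda^2[\theta]-\alpha\wedge\im(\bar z\theta)=[\theta]-\eta\wedge\im(\bar z\theta).
\end{align*}
By \eqref{eqn:Structure}, the sum is $-\frac12\bigl(d\eta+\re(\bar z\,d\theta)\bigr)=F$. So we have an $\SU(3)$-structure.

Finally, consider the four-dimensional space $\{\eta=\theta=0\}$ at a point. There $g_z=\abs{\phi_1}^2+\abs{\phi_2}^2$, so the orthogonal complement of the plane $\{q=0\}$ is the plane $\{p=iz\bar q\}$. Thus the conformal class determines $z$.
\end{proof}

\begin{remark}
In \cite{Conti}, the denominator of $\Omega(B,C)$ has an extra factor $\lambda$. This is a slip in normalization: the coframe given there is $\phi_1,\phi_2,(\bar z/\abs z)\phi_3$, whose product is the form above. A positive constant factor changes neither \eqref{eqn:Hypo} nor the stabilizer of the triple. The phase $\bar z/\abs z$ also explains the discontinuity at $z=0$ noted in \cite{Conti}; the family $\Omega_z$ is polynomial in $B$ and $C$.
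\end{remark}

\begin{remark}
As in Conti's proof, conformal classes are taken on the fixed manifold $\Sph$. One cannot take them up to diffeomorphism, because scalar multiplication in the fibres makes $g_z$ isometric to $g_{tz}$ for $\abs t=1$.
\end{remark}

\subsection{Calabi-Yau cones}
A \emph{Calabi-Yau structure} on an $8$-manifold is a pair of closed forms which at each point can be written
\[\omega=[f_1]+\dots+[f_4],\qquad \Psi=f_1\wedge f_2\wedge f_3\wedge f_4\]
in some complex coframe. Identify the complement of the zero section in $T\CP^2$ with $\Sph\times\R_+$, and let $r$ be the radius. Put $\eta_1=\eta$ and $\eta_2+i\eta_3=\theta$. The conical symplectic forms of \cite{Conti} are $\omega_i=-\frac12d(r^2\eta_i)$.

The following contains \cite[Corollary 21]{Conti}, where existence is obtained near $\Sph$.
\begin{corollary}
For all $B,C$, the form
\[\omega=\omega_1+B\omega_2+C\omega_3=-\tfrac12d(r^2\alpha)\]
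is the K\"ahler form of a Calabi-Yau structure on all of $\Sph\times\R_+$ which induces the metric $g_z$ on $\Sph\times\{1\}$. In particular, these Calabi-Yau metrics lie in distinct conformal classes.
\end{corollary}
\begin{proof}
By \eqref{eqn:Structure}, for $(i,j,l)$ a cyclic permutation of $(1,2,3)$,
\[d\eta_i=\rho_i-2\eta_j\wedge\eta_l,\quad\text{where}\quad \rho_1=-[p]-[q],\quad \rho_2+i\rho_3=p\wedge q.\]
The form $\chi=\kappa+d\eta=[q]-[p]$ is closed. With $\nu=2[p]\wedge[q]$, for all $i,j$ we have
\[\rho_i\wedge\rho_j=\delta_{ij}\nu,\qquad \rho_i\wedge\chi=0,\qquad \chi^2=-\nu.\]
These relations persist when one constant rotation is applied to both $(\eta_i)$ and $(\rho_i)$. Write $z=ku$ with $k\geq0$ and $\abs u=1$, put $\bar u\theta=x+iy$, and rotate to
\[\eta_1'=\frac{\eta+kx}\lambda=\frac\alpha\lambda,\qquad \eta_2'=\frac{x-k\eta}\lambda,\qquad \eta_3'=y.\]
With $\mu=\sqrt{r^4+k^2}$, consider the closed forms
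\begin{alignat*}{2}
\tau_1&=d(r^2\eta_1')&&=r^2\rho_1'+2\bigl(r\,dr\wedge\eta_1'-r^2\eta_{23}'\bigr),\\
\tau_2&=d(\mu\eta_2')+k\chi&&=(\mu\rho_2'+k\chi)+2\bigl(r^3\mu^{-1}dr\wedge\eta_2'-\mu\eta_{31}'\bigr),\\
\tau_3&=d(r^2\eta_3')&&=r^2\rho_3'+2\bigl(r\,dr\wedge\eta_3'-r^2\eta_{12}'\bigr).
\end{alignat*}
Then $\omega=-\frac\lambda2\tau_1$, and we define $\psi=\frac{\lambda u}2(\tau_2+i\tau_3)$.

The cotangent space is the sum of two four-dimensional spaces, one spanned by the components of $p,q$ and the other by $dr$ and the $\eta_i$. Each $\tau_i$ splits accordingly, as displayed. The products of the first parts are $\delta_{ij}r^4\nu$, and those of the second parts are $-8\delta_{ij}r^3dr\wedge\eta'_{123}$. Hence, in each summand, the parts of $\omega$ and $\psi$ satisfy
\[\psi^2=0,\qquad \omega\wedge\psi=0,\qquad \psi\wedge\bar\psi=2\omega^2\neq0.\]
In dimension four these equations say that $\psi=f_1\wedge f_2$ for a complex coframe $f_1,f_2$, and that $\omega$ is a $(1,1)$-form whose Hermitian matrix has determinant one. This matrix is therefore definite, and by continuity its sign can be read off at $r=1$.

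Since $u(\lambda\eta_2'+i\eta_3')=\theta-z\eta$ and $u(\eta_2'+i\lambda\eta_3')=\phi_3$, at $r=1$ we have
\begin{align*}
\psi&=\tfrac\lambda2\varpi+dr\wedge\phi_3=\phi_1\wedge\phi_2+(dr-i\alpha)\wedge\phi_3,\\
\omega&=F+\alpha\wedge dr=[\phi_1]+[\phi_2]+[dr-i\alpha]+[\phi_3].
\end{align*}
So both matrices are positive everywhere, and the induced metric on $\Sph\times\{1\}$ is $g_z$. After a unimodular change of coframe in each summand,
\[\omega=[f_1]+\dots+[f_4],\qquad \psi=f_1\wedge f_2+f_3\wedge f_4.\]
Thus $(\omega,\frac12\psi^2)$ is a Calabi-Yau structure.
\end{proof}

\begin{remark}
As $\psi$ itself is closed, these structures are hyperk\"ahler. For $z\neq0$, the $\tau_i$ are, up to a rotation and a scale, the K\"ahler forms of Calabi's metric as written in \cite[(2.24)]{CGLP}, where the square of the radial variable is $\mu/k$. The rotation is induced by right translation by the upper left $\SU(2)\subset\SU(3)$, which acts on $\Sph$ preserving $\chi=-\frac12d\xi_2$. So Conti's structures are those induced on the principal orbits of Calabi's metric by a complex structure whose K\"ahler form is exact.
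\end{remark}

\end{document}
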